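# The Action Principle for Gravity on Deformed Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity is studied on spaces deformed by an arbitrary Drinfeld twist of the Hopf algebra of diffeomorphisms. For every twist we construct an invariant Einstein–Hilbert action that depends on the metric alone, and we compute its field equations to all orders. We then determine when an action can have covariant field equations. The classical $r$-matrices that allow this are exactly the unimodular ones. For the others there is an obstruction at second order, which no ordering and no additional covariant term can remove.

*Key words:* noncommutative spaces; deformed gravity; Drinfeld twist; variational principle

## 1 Introduction

A twist $\mathcal F$ of the algebra of vector fields on a manifold $M$ turns the pointwise product $\mu$ into a star product:

$$a\star b=\mu\{J\,a\otimes b\},\qquad J=\mathcal F^{-1}=1+\lambda r+\lambda^2J^{(2)}+\cdots,\qquad r=r^{ij}X_i\otimes X_j. \tag{1}$$

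The $X_i$ are finitely many real vector fields, linearly independent over the constants. The matrix $r^{ij}$ is real, constant, antisymmetric and invertible. The Moyal–Weyl product has $J=e^{\lambda r}$, with $r=\theta^{\rho\sigma}\partial_\rho\otimes\partial_\sigma$ and $\lambda=ih/2$.

For the Moyal–Weyl product an invariant Einstein–Hilbert action was constructed in [1, 2]. It needs a vielbein for the volume element, and its variation relies on the trace property of the integral. Covariant Einstein equations have since been obtained for general twists and triangular Hopf algebras [3, 4], without an action. First order actions are known for abelian twists and for twists with $\int a\star b=\int ab$ [5, 6].

Here we decide when covariant equations and an action can be had together. Two objects enter, a Poisson bivector and a vector field:

$$\pi^{\mu\nu}=r^{ij}X_i^\mu X_j^\nu,\qquad Y=\tfrac12r^{ij}[X_i,X_j]. \tag{2}$$

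We take $M$ oriented, of dimension $n\ge4$, and carrying metrics of a fixed signature. We assume that $\pi\neq0$ on a dense set, so that the space is really noncommutative. We shall prove three statements.

**(A)** *For every twist there are an invariant action $S^\star_{\rm EH}$ and a symmetric covariant Einstein density $E^\star$ that depend on the metric alone. They are given to all orders by (17), and the variation of the action by (20).*

**(B)** *If $Y=0$, then $\delta S^\star_{\rm EH}=\int\delta g\star E^\star$ to all orders, for every twist (1) built from the $X_i$. Such a twist always exists.*

**(C)** *If $Y\neq0$, then for no twist (1) does a covariant deformation of the Einstein equations follow from an action. This already fails modulo $\lambda^3$.*

The terms used in (C) are defined in Section 5.1. All orderings and all additional covariant terms are allowed. So is any metric-independent local deformation of the pairing between $\delta g$ and the equations, and the action need not be invariant. We do not treat metric-dependent pairings or additional fields, and all series are formal.

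An $r$-matrix with $Y=0$ is called unimodular. The condition is familiar from Yang–Baxter deformations of strings [7], and it is known to be necessary for the trace property [8, 9]. The loss of the trace property only shows that the usual way of varying an action breaks down. Statement (C) needs a different argument, based on the cubic vertex of Einstein's theory.

## 2 Twists and integrals

Let $\Xi$ be the Lie algebra of vector fields. Its complex enveloping algebra $U\Xi$ has coproduct $\Delta$, counit $\varepsilon$ and antipode $S$, and acts on tensors and densities by Lie derivatives. The degree of a term in $U\Xi^{\otimes k}$ is the total number of vector fields in it. Each coefficient of $J$ is a finite sum, and

$$(\Delta\otimes1)(J)\,J_{12}=(1\otimes\Delta)(J)\,J_{23},\qquad(\varepsilon\otimes1)J=(1\otimes\varepsilon)J=1. \tag{3}$$

We use the following results of Drinfeld [10]. The $X_i$ span a Lie algebra $\mathfrak f$, and the inverse $\Omega$ of $r^{ij}$ is a 2-cocycle on $\mathfrak f$. Conversely, every such $r$ is the first order term of a twist with coefficients in $U\mathfrak f\otimes U\mathfrak f$.

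A star product of $k$ factors is governed by an element $J_k$, with $J_0=1$, $J_1=1$ and $J_2=J$. If $\Delta^{(k)}$ is the coproduct into $k$ factors, (3) gives

$$\begin{aligned}J_{k+l}&=(\Delta^{(k)}\otimes\Delta^{(l)})(J)\,(J_k\otimes J_l),\\ J_{k+1+l}&=(\Delta^{(k)}\otimes1\otimes\Delta^{(l)})(J_3)\,(J_k\otimes1\otimes J_l).\end{aligned} \tag{4}$$

We need two facts about the second order. Put $d\rho=(\Delta\otimes1)\rho+\rho_{12}-(1\otimes\Delta)\rho-\rho_{23}$. Every solution of $d\rho=0$ is the sum of a symmetric element $\Delta v-v\otimes1-1\otimes v$ and an element of $\Lambda^2\Xi$ [11].

The series $J_{21}(-\lambda)$ also solves (3), with the same $r$. Hence $J^{(2)}-J^{(2)}_{21}$ is closed and antisymmetric, and

$$J^{(2)}-J^{(2)}_{21}\in\Lambda^2\Xi. \tag{5}$$

Next, both $dJ^{(2)}$ and $d(\frac12r^2)$ equal $r_{13}r_{23}-r_{12}r_{13}$ up to degree three. Symmetrization identifies $U\Xi$ with the symmetric coalgebra, where $d$ preserves the degree. The part of $J^{(2)}-\frac12r^2$ of degree at least four therefore has the form $\Delta v-v\otimes1-1\otimes v$. In $J_k$ this part produces the symmetric element $\Delta^{(k)}v-\sum_av_a$. Thus the coefficient of $\lambda^2$ in $J_k$ is

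$$\tfrac12\Big(\sum_{a<b}r_{ab}\Big)^2+(\text{totally symmetric})+(\text{degree}\le3). \tag{6}$$

Now let $\langle\ ,\ \rangle$ be an invariant pairing of two $U\Xi$-modules, so that $\langle xa,b\rangle=\langle a,S(x)b\rangle$. The integral of a tensor against a dual density, one of them compactly supported, is an example. Write $J=J'\otimes J''$ and

$$\chi=S(J')J'',\qquad\sigma=\chi^{-1}S(\chi).$$

Since $S^2=1$ and $\langle J''a,J'b\rangle=\langle\chi a,b\rangle$, we have

$$\langle J'a,J''b\rangle=\langle a,\chi b\rangle=\langle S(\chi)a,b\rangle=\langle J''\sigma a,J'b\rangle. \tag{7}$$

In particular $\int a\star b=\int b\star\sigma a$. The condition $\sigma=1$ gives the trace property; compare [5, 9]. Expanding, we find

$$\chi=1-\lambda Y+\cdots,\qquad\sigma=1+2\lambda Y+\lambda^2\sigma_2+\cdots, \tag{8}$$

with $\sigma_2=2Y^2+\mu(S\otimes1)(J^{(2)}_{21}-J^{(2)})$, where $\mu$ now multiplies in $U\Xi$. By (5), $\sigma_2$ has degree at most two.

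Suppose that $Y=0$ and that $J$ is built from $\mathfrak f$. We show that $\sigma=1$ to all orders. Contracting the cocycle identity for $\Omega$ with $r^{ij}$ gives $\operatorname{tr}\operatorname{ad}Z=\pm\Omega(Y,Z)=0$ for all $Z\in\mathfrak f$. So a connected Lie group with Lie algebra $\mathfrak f$ has a Haar measure $dm$ that is both left and right invariant.

Let $\mathfrak f$ act on this group by left-invariant vector fields. Then (1) is a star product for a symplectic structure, and we can use the standard local theory of traces. On a Darboux ball the product is equivalent to the Moyal–Weyl product [12]. It therefore has a trace $\int\varrho\,a\,dm$ on compactly supported functions, with $\varrho$ invertible.

On this ball every derivation has the form $\lambda^{-1}(f\star a-a\star f)$. Indeed, its lowest order term preserves the Poisson bracket and so is Hamiltonian; we subtract the corresponding commutator and repeat. A right-invariant vector field $Z$ commutes with $\mathfrak f$ and is a derivation. Hence $\int\varrho\,Za\,dm=0$ for all such $Z$, and $\varrho$ is constant.

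It follows that $\int a\star b\,dm=\int b\star a\,dm$. By (7) this says $\chi b=S(\chi)b$ for all $b$. As $U\mathfrak f$ acts faithfully on the ball, we conclude:

$$Y=0,\quad J\in(U\mathfrak f\otimes U\mathfrak f)[[\lambda]]\quad\Longrightarrow\quad\sigma=1. \tag{9}$$

## 3 Tensor fields

A polynomial in the metric is deformed by choosing an order of its factors and inserting $J_k$. We extend this rule to expressions that are not polynomial.

A *natural operator* $T(g;\varphi_1,\dots,\varphi_k)$ is a tensor or tensor density that is multilinear in symmetric tensors $\varphi_{a\,\mu\nu}$. It is given in all oriented charts by the same polynomial in $g_{\mu\nu}$, $g^{\mu\nu}$, $|\det g|^{\pm1/2}$, the $\varphi_a$, and derivatives of $g$ and the $\varphi_a$. We write $D_\psi$ for the variation of $g$ in the direction $\psi$, and $D^kT$ for the $k$th variation.

Let $\mathcal W$ be the space spanned by the words $w=\varphi_1\otimes\cdots\otimes\varphi_k$, including the empty word $\mathbf 1$. Let $\iota_\psi w$ be the sum of the $k+1$ words obtained by inserting $\psi$ into $w$. A sequence of natural operators $T_k$, $k\ge0$, defines a linear map $T$ on $\mathcal W$. We call the sequence an *ordering* of $T_0$ if

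$$(D_\psi T)(w)=T(\iota_\psi w). \tag{10}$$

The $T_k$ are the coefficients of an expansion in noncommuting increments, as in Taylor's functional calculus [13]. Equation (10) says that expansions around different metrics describe the same expression.

A bar on an element of $U\Xi^{\otimes k}$ means that we apply $x\mapsto x-\varepsilon(x)$ in every factor. The deformed tensor field is

$$T^\star[g]=T(e),\qquad e=\sum_{k\ge0}\bar J_k\,g^{\otimes k}=\mathbf 1+\lambda r^{ij}X_ig\otimes X_jg+\cdots. \tag{11}$$

At a given order in $\lambda$ the degree of $J_k$ is bounded independently of $k$, and the bar annihilates terms of degree less than $k$. So the sum is finite at each order.

For a multilinear expression $P(g,\dots,g)$ with $m$ arguments, let $T_k$ be the sum of all ways to substitute $\varphi_1,\dots,\varphi_k$, in this order, for $k$ of the arguments. Then (10) holds and $T^\star=P(J_mg^{\otimes m})$. This is the usual rule.

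To discuss covariance we let vector fields act on words by

$$\xi\cdot w=\mathcal L_\xi w+\iota_{\mathcal L_\xi g}\,w. \tag{12}$$

This is a representation of $\Xi$, because insertions commute with each other and $[\mathcal L_\xi,\iota_\psi]=\iota_{\mathcal L_\xi\psi}$. Naturality and (10) give

$$\mathcal L_\xi\big(T(w)\big)=T(\xi\cdot w). \tag{13}$$

On $e$ the action is

$$x\cdot e=\sum_k\overline{\Delta^{(k)}(x)J_k}\;g^{\otimes k},\qquad x\in U\Xi. \tag{14}$$

To see this, take any sequence $A_k\in U\Xi^{\otimes k}[[\lambda]]$ such that applying $\varepsilon$ to any one factor of $A_k$ gives $A_{k-1}$. In $\overline{\Delta^{(k)}(\xi)A_k}$, split the factor on which $\xi$ acts into its barred part and its counit part. Applied to $g^{\otimes k}$, the first gives $\mathcal L_\xi(\bar A_kg^{\otimes k})$ and the second gives $\iota_{\mathcal L_\xi g}(\bar A_{k-1}g^{\otimes(k-1)})$. The sequence $\Delta^{(k)}(\xi)A_k$ has the same counit property. Starting from $A_k=J_k$, we obtain (14) by induction.

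The deformed Leibniz rule of [1, 2] acts on $k$ fields by $J_k^{-1}\Delta^{(k)}(\xi)J_k$. Inside a star product it replaces $J_k$ by $\Delta^{(k)}(\xi)J_k$. From (13) and (14) we obtain

$$\delta^\star_\xi T^\star=-T(\xi\cdot e)=-\mathcal L_\xi T^\star.$$

Every ordering thus gives a covariant tensor field.

Let $\operatorname{cut}(w)\in\mathcal W\otimes\mathcal W$ be the sum of the $k+1$ ways to cut $w$ into a left and a right part. Equations (4) and (14) give

$$\operatorname{cut}(e)=J\cdot(e\otimes e). \tag{15}$$

If $T$ and $T'$ are orderings, so is $(T\otimes T')\circ\operatorname{cut}$. By (15) its value is the star product of $T^\star$ and $T'^\star$. Contractions and permutations of indices preserve orderings too. The metric is the ordering $(g,\varphi_1,0,\dots)$, and its star inverse is the ordering $(-1)^kg^{-1}\varphi_1g^{-1}\cdots\varphi_kg^{-1}$. For the Moyal–Weyl twist these product rules can be applied to components and their partial derivatives. The curvature, the Ricci tensor and the curvature scalar of [1], with any of the choices left open there, are thus of the form (11).

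By (10), exactly one ordering of $T_0$ has all $T_k$ symmetric:

$$T_k=\frac1{k!}D^kT_0. \tag{16}$$

This is Weyl's rule. For polynomial actions it is the ordering that arises in [6]. Formula (11) applies it to $\sqrt{|g|}$ as well.

## 4 Einstein–Hilbert gravity

### 4.1 Lagrangian

The classical Lagrangian and its Euler–Lagrange expression are

$$L=\sqrt{|g|}\,(R-2\Lambda),\qquad E^{\mu\nu}=-\sqrt{|g|}\,\big(R^{\mu\nu}-\tfrac12Rg^{\mu\nu}+\Lambda g^{\mu\nu}\big).$$

We use the ordering (16) for both:

$$S^\star_{\rm EH}=\int L^\star=\sum_k\frac1{k!}\int D^kL(\bar J_kg^{\otimes k}),\qquad E^\star=\sum_k\frac1{k!}D^kE(\bar J_kg^{\otimes k}). \tag{17}$$

By Section 3, $L^\star$ transforms as a scalar density, so the action is invariant. Likewise $E^\star$ is a covariant symmetric tensor density. On a noncompact manifold only variations of the action with compact support are used.

Suppose that $J$ has real coefficients and $J_{21}(\lambda)=J(-\lambda)$, as for the Moyal–Weyl twist. Changing the sign of $\lambda$ then reverses the factors of $J_k$. The expressions (17) are even in $\lambda$, and hence real for $\lambda=ih/2$.

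### 4.2 Variation of the action

Let $\psi=\delta g$ have compact support, and put

$$\beta(w,\psi,w')=\int L(w\otimes\psi\otimes w').$$

Concatenation is compatible with the action (12) on $w,w'$ and the Lie derivative on $\psi$. By (13) the trilinear form $\beta$ is therefore invariant.

From (10) we have $D_\psi L^\star=L(\iota_\psi e+D_\psi e)$. The argument on the right is the sum over $k,l$ of $J_{k+1+l}(g^{\otimes k}\otimes\psi\otimes g^{\otimes l})$, with a bar on all factors except the middle one. Indeed, the counit part of the middle factor gives $\iota_\psi e$, and its barred part gives $D_\psi e$. By (4) and (14),

$$\delta S^\star_{\rm EH}=\beta\big(J_3\cdot(e\otimes\psi\otimes e)\big). \tag{18}$$

If $w$ and $w'$ have total length $m$, integration by parts gives

$$\beta(w,\psi,w')=\int\psi\cdot\mathcal E(w',w),\qquad\mathcal E(w',w)=\frac1{(m+1)!}D^mE(w'\otimes w). \tag{19}$$

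Since $\beta$ is invariant, $\mathcal E$ commutes with the action of $U\Xi$.

Now regard $\beta$ as a pairing of its first argument with the other two, and write $J_3=(1\otimes\Delta)(J)J_{23}$. Equation (7) moves the first factor $e$ to the last place and replaces it by $\sigma\cdot e$. The twist that then acts on $\psi\otimes e\otimes\sigma\cdot e$ is $(\Delta\otimes1)(J)J_{12}$, which is $J_3$ again. We find

$$\delta S^\star_{\rm EH}=\int\psi\star\mathcal E\big(J\cdot(e\otimes\sigma\cdot e)\big)=\int\psi\cdot\widetilde E,\qquad\widetilde E=\chi\,\mathcal E\big(J\cdot(e\otimes\sigma\cdot e)\big). \tag{20}$$

This holds for every twist and completes (A).

### 4.3 Field equations

By (15), $\mathcal E(J\cdot(e\otimes e))=\mathcal E(\operatorname{cut}e)$. A word of length $m$ has $m+1$ cuts, and $(m+1)/(m+1)!=1/m!$. Thus

$$\mathcal E\big(J\cdot(e\otimes e)\big)=E^\star. \tag{21}$$

For $\sigma=1$, equation (20) becomes

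$$\delta S^\star_{\rm EH}=\int\delta g\star E^\star=\int\delta g\cdot\chi E^\star.$$

As $\chi$ is invertible, the field equations are $E^\star=0$. Together with (9) this proves (B).

Nothing in this section used the particular form of $L$. The result holds for every natural Lagrangian, including those with higher powers of the curvature.

## 5 Non-unimodular twists

### 5.1 Deformed equations

A *covariant deformation* of the Einstein equations is a symmetric tensor density

$$\mathbf E=\sum_{m\ge0}\lambda^m\,(E^{[m]})^\star.$$

Here $E^{[0]}$ is any ordering of $E$. The other $E^{[m]}$ are any orderings of any natural tensor densities of the same type.

We say that $\mathbf E$ *follows from an action* if there is a local action whose variation, at every metric, is

$$\int\delta g\cdot K\mathbf E,\qquad K=1+\lambda K_1+\lambda^2K_2+\cdots. \tag{22}$$

The $K_m$ are arbitrary linear differential operators that do not depend on $g$. They may depend on the point and mix components. The pairings $\int\delta g\star\mathbf E$ and $\int\mathbf E\star\delta g$ are the cases $K=\chi$ and $K=S(\chi)$.

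Let $Y\ne0$, and choose a point $x_0$ where neither $Y$ nor $\pi$ vanishes. We assume (22) modulo $\lambda^3$ and derive a contradiction. We work in a neighbourhood of $x_0$ on which $K_1$ and $K_2$ have finite order.

Covariance under dilations of the coordinates shows that the terms of $E^{[m]}_k$ with $d$ derivatives are homogeneous of degree $(n-2-d)/2$ in $(g,\varphi_1,\dots,\varphi_k)$. These terms form an ordering by themselves. Since $K$ is linear and independent of $g$, rescaling $g$ shows that each homogeneous part of $K\mathbf E$ is an Euler–Lagrange expression. We keep the part with $d=2$. From now on $\Lambda=0$, and all natural operators contain exactly two derivatives.

### 5.2 Symbols

We say that a local tensor density $F[g]$ has *order* at most $m$ if $D^2F(b,c)$ contains at most $m$ derivatives of $b$ and $c$ together. In the terms with exactly $m$ derivatives we substitute $\partial^\alpha b\to p_2^\alpha a_2$ and $\partial^\alpha c\to p_3^\alpha a_3$, and we contract with $a_1$. The $a_i$ are symmetric tensors at a point, and we put $p_1=-p_2-p_3$. This gives the symbol $\mathsf F(1;2,3)$, where $i$ stands for the pair $(a_i,p_i)$.

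If $F$ is an Euler–Lagrange expression, then $\int a\cdot D^2F(b,c)$ is symmetric in compactly supported $a,b,c$. After integration by parts, the terms with $m$ derivatives give the Helmholtz condition

$$\mathsf F(1;2,3)-\mathsf F(2;1,3)=0. \tag{23}$$

If a linear operator is applied to $F$, the symbol changes by $a_1\to k(p_1)a_1$, where $k$ is the principal symbol of the transposed operator.

For counting orders we note the following. An expression $T_k(x_1g,\dots,x_kg)$ has order at most two plus the two largest degrees among the $x_a\in U\Xi$. We also use

$$\omega=\pi(p_1,p_2)=\pi(p_2,p_3)=\pi(p_3,p_1),$$

which changes sign under $1\leftrightarrow2$.

### 5.3 Einstein vertex

The symbol $V(1,2,3)$ of $E$ is totally symmetric. It is the cubic vertex of the classical action for waves $a_ie^{p_i\cdot x}$ on a constant metric. The quadratic vertex, for momenta $p$ and $-p$, is the Fierz–Pauli form $Q_p$. It is a homogeneous quadratic polynomial in $p$, and for $p^2\ne0$

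$$Q_p(a,a')=\tfrac12\sqrt{|g|}\;p^2\big(\operatorname{tr}\hat a\hat a'-\operatorname{tr}\hat a\operatorname{tr}\hat a'\big). \tag{24}$$

The hat denotes restriction to the hyperplane $\ker p$. The bracket is nondegenerate in $\hat a,\hat a'$. Hence the kernel of $Q_p$ consists of the tensors $p\odot\xi=p\otimes\xi+\xi\otimes p$.

A leg of zero momentum is a variation of the constant metric. Under $g\to g+s\,p\otimes p$ the metric on $\ker p$ is unchanged, and $\sqrt{|g|}\,p^2$ is multiplied by $(1+sp^2)^{-1/2}$. Therefore

$$V\big((a,p),(p\otimes p,0),(a',-p)\big)=-\tfrac12p^2\,Q_p(a,a'). \tag{25}$$

Varying the classical identity $\int E\cdot\mathcal L_\xi g=0$ twice gives the Ward identity

$$\begin{aligned}V\big((p\odot\xi,p),(a_2,q),(a_3,p_3)\big)={}&-Q_{p+q}\big((\xi\cdot q)a_2+p\odot a_2\xi,\;a_3\big)\\&-Q_q\big(a_2,\;(\xi\cdot p_3)a_3+p\odot a_3\xi\big).\end{aligned} \tag{26}$$

These formulas restrict the possible operators $K$. Let $k(p)$ be a linear map on symmetric tensors, polynomial and homogeneous of degree $m\ge2$ in $p$. Suppose that

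$$V\big(k(p_1)a_1,a_2,a_3\big)=V\big(a_1,k(p_2)a_2,a_3\big)\qquad\text{whenever }\omega=0. \tag{27}$$

Fix $p$ with $p^2\neq0$, and $q$ not parallel to $p$ with $\pi(p,q)=0$. Put $p_1=p$ and $p_2=sq$. The right hand side of (27) is $O(s^2)$. At $s=0$, equation (25) shows that $k(p)a_1=p\odot\xi$ for some $\xi$.

Next use (26) with $a_2=\zeta\otimes\zeta$. Its second term is $O(s^2)$. In the first term we subtract $(\xi\cdot\zeta)(p+sq)\odot\zeta$, which lies in the kernel of $Q_{p+sq}$. The coefficient of $s$ then gives

$$Q_p\big((\xi\cdot q)\,\zeta\otimes\zeta-(\xi\cdot\zeta)\,q\odot\zeta,\;a_3\big)=0\qquad\text{for all }a_3.$$

If $p,q,\zeta$ are independent, then $\hat q$ and $\hat\zeta$ are independent, and so $\xi\cdot\zeta=0$. Such $\zeta$ are dense, so $\xi=0$. We conclude that *(27) implies $k=0$*.

### 5.4 Expansion of the equations

We first compare $E^\star$ with the Euler–Lagrange expression $\widetilde E$. By (20) and (21),

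$$\chi^{-1}\widetilde E-E^\star=\mathcal E\big(J\cdot(e\otimes(\sigma-1)\cdot e)\big).$$

We insert (8) and (11). As $\mathcal E$ is totally symmetric, the word $r^{ij}X_ig\otimes X_jg$ and its transform by $Y$ do not contribute. Up to second order there remains

$$2\lambda\,\mathcal E(\mathbf 1,Yg)+\lambda^2\mathcal E(\mathbf 1,\sigma_2\cdot\mathbf 1)+2\lambda^2r^{ij}\mathcal E(X_ig,\,X_jY\cdot\mathbf 1).$$

The first term is $\lambda\,DE(Yg)=\lambda YE$. The second has order at most four, because $\sigma_2$ has degree at most two. In the third, $X_jY\cdot\mathbf 1=X_jYg+\iota_{X_jg}Yg$, and the last summand drops out by symmetry. By (19) this term is $\frac13\lambda^2\Phi$, where

$$\Phi=r^{ij}D^2E(X_ig,\,X_jYg).$$

Now $E^\star$ has no term linear in $\lambda$, and $\chi^{-1}=1+\lambda Y+\lambda^2u+\cdots$ with $u\in U\Xi$. Hence $\widetilde E=E+O(\lambda^2)$ and

$$E^\star=\widetilde E+\lambda^2\big(uE-\tfrac13\Phi+(\text{order}\le4)\big)+O(\lambda^3). \tag{28}$$

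We turn to the freedom of ordering. Let $N$ be the difference between $E^{[0]}$ and the symmetric ordering. It is an ordering of zero, so by (10) it annihilates all totally symmetric words. In particular $N_2$ is antisymmetric.

Consider the coefficient of $\lambda^2$ in $N(e)$. By (5), the words of length two contribute terms of order at most four. For longer words we use (6). Its symmetric part drops out. Its part of degree at most three, and the words of length four, have one vector field in each factor and also give order at most four. Thus

$$N^\star=\lambda N^{(1)}+\lambda^2\big(C+(\text{order}\le4)\big)+O(\lambda^3),$$

with

$$N^{(1)}=r^{ij}N_2(X_ig,X_jg),\qquad C=N_3\big((r_{12}r_{13}+r_{12}r_{23}+r_{13}r_{23})\,g^{\otimes3}\big).$$

The contributions of $E^{[1]}$ and $E^{[2]}$ to the coefficient of $\lambda^2$ in $\mathbf E$ have order at most four. The coefficients of $\lambda$ and $\lambda^2$ in $K\mathbf E-\widetilde E$ are therefore

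$$F_1=K_1E+N^{(1)}+E^{[1]}_0, \tag{29}$$

$$F_2=(K_2+u)E+K_1\big(N^{(1)}+E_0^{[1]}\big)-\tfrac13\Phi+C+(\text{order}\le4). \tag{30}$$

By assumption both are Euler–Lagrange expressions.

Let $B(1;2,3)$ be the symbol of $a_1\cdot N_2(a_2,a_3)$. It is homogeneous quadratic in the momenta and antisymmetric under $2\leftrightarrow3$. Like $V$, it depends on the metric only through its value at the point. The expressions $N^{(1)}$, $\Phi$ and $C$ have orders at most $4$, $5$ and $5$, and their symbols are

$$2\omega\,B(1;2,3),\qquad\omega\;Y\!\cdot\!(p_3-p_2)\,V(1,2,3),\qquad\omega\,c(1;2,3). \tag{31}$$

Here $c$ is linear in the two tensors $t(p_2)$ and $t(p_3)$, where

$$t(p)=r^{ij}(X_i\cdot p)\,\mathcal L_{X_j}g.$$

To verify this last point, observe that $C$ reaches order five only if the argument carrying two vector fields is varied together with one other argument. The factor $r$ joining these two gives $\pm\omega$. The other factor $r$ gives $\pm t(p_2)$ or $\pm t(p_3)$ in the argument that is not varied.

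### 5.5 First order

Suppose that $K_1$ has order $m\ge2$ on our neighbourhood. Apply (23) to (29) in order $m+2$. Apart from $K_1E$, only $N^{(1)}$ can contribute, and its symbol contains the factor $\omega$. We obtain (27) at every point, so the principal symbol of $K_1$ vanishes. Hence $K_1$ has order at most one.

In order four, (23) now reads $\omega\,[B(1;2,3)+B(2;1,3)]=0$. At $x_0$ the polynomial $\omega$ is not zero. It follows that $B$ is totally antisymmetric there.

### 5.6 Second order

All terms of (30) except the first now have order at most five, and their symbols of order five contain the factor $\omega$. If $K_2+u$ had order $m\ge3$, we would again obtain (27). So $(K_2+u)E$ has order at most four.

Let $k$ be the first order symbol of the transpose of $K_1$. We apply (23) to (30) in order five, using $2p_3-p_1-p_2=3p_3$:

$$\omega\Big[-(Y\cdot p_3)V+2B\big(k(p_1)a_1;2,3\big)+2B\big(k(p_2)a_2;1,3\big)+c(1;2,3)-c(2;1,3)\Big]=0. \tag{32}$$

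This holds for every metric. We keep $g(x_0)$ fixed and change its first derivatives at $x_0$. They enter (32) only through

$$t(p)=p_\mu\pi^{\mu\nu}\partial_\nu g+(\text{terms without derivatives of }g).$$

If $\omega\ne0$, the vectors $\pi(p_2,\cdot)$ and $\pi(p_3,\cdot)$ are independent. We can then choose $\partial g(x_0)$ so that $t(p_2)=t(p_3)=0$, and hence $t(p_1)=0$. The terms $c$ disappear and the other terms are unaffected. Therefore

$$(Y\cdot p_3)\,V(1,2,3)=2B\big(k(p_1)a_1;2,3\big)+2B\big(k(p_2)a_2;1,3\big) \tag{33}$$

at $x_0$ whenever $\omega\neq0$. Both sides are polynomials, so (33) holds for all momenta.

Choose $p$ with $p^2\neq0$ and $Y\cdot p\ne0$, and consider

$$b(a,a')=B\big((a,p);(p\otimes p,0),(a',-p)\big).$$

This form is antisymmetric, because $B$ is totally antisymmetric and even in the momenta. By naturality it is invariant under the infinitesimal isometries of $g(x_0)$ that fix $p$.

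Under this algebra the symmetric tensors decompose into two scalars, a vector and the transverse traceless tensors. For $n\geq4$ the last representation is irreducible over $\mathbb C$ and occurs once. By Schur's lemma, $b(a,\tau)$ is a fixed multiple of $\operatorname{tr}a\tau$ for transverse traceless $\tau$. Antisymmetry forces this multiple to vanish, so $b(\cdot,\tau)=0$.

In (33) we now put $p_1=-p_3=p$, $p_2=0$, $a_2=p\otimes p$ and $a_1=a_3=\tau$, with $\operatorname{tr}\tau^2\ne0$. The right hand side vanishes, since $b(\cdot,\tau)=0$ and $k(0)=0$. By (24) and (25) the left hand side is

$$\tfrac14\sqrt{|g|}\;(Y\cdot p)\,(p^2)^2\operatorname{tr}\tau^2\neq0.$$

This contradiction proves (C).

## 6 Examples

For the Moyal–Weyl twist $\chi=1$ and $J_k=\exp(\lambda\sum_{a<b}r_{ab})$. The field equations of the action (17) begin with

$$\begin{aligned}0=E^\star=E-h^2\theta^{\alpha\gamma}\theta^{\beta\delta}\Big(&\tfrac1{16}D^2E(\partial_\alpha\partial_\beta g,\partial_\gamma\partial_\delta g)\\&+\tfrac1{24}D^3E(\partial_\alpha\partial_\beta g,\partial_\gamma g,\partial_\delta g)\Big)+O(h^4).\end{aligned}$$

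They are real, symmetric and covariant, and they contain no vielbein.

Statement (B) is not confined to commuting vector fields. With $a\wedge b=a\otimes b-b\otimes a$, the $r$-matrix

$$r=\partial_1\wedge\partial_2+(x^1\partial_2-x^2\partial_1)\wedge\partial_3$$

has a nonabelian $\mathfrak f$ and $Y=0$.

Finally, $\kappa$-Minkowski space can be obtained from an abelian twist and from a Jordanian twist [14]. With $k$ running over the space directions, their $r$-matrices are

$$r_{\rm A}=(x^k\partial_k)\wedge\partial_0,\qquad r_{\rm J}=(x^0\partial_0+x^k\partial_k)\wedge\partial_0.$$

They have the same Poisson bivector, but $Y=0$ for the first and $Y=-\partial_0$ for the second. With the abelian twist, the covariant equations $E^\star=0$ follow from the action (17). With the Jordanian twist, no covariant deformation of the Einstein equations follows from an action in the sense of (22). The action principle thus distinguishes deformations of the diffeomorphisms that give the same commutation relations for the coordinates.
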